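\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\AG{\mathcal{AG}}
\def\mcB{\mathcal{B}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcH{\mathcal{H}}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}
\title[Energy forms on gaskets with added rotated triangle]{A direct construction of the energy form on Sierpinski gaskets with added rotated triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 31E05}
\keywords{resistance form, Sierpinski gaskets with added rotated triangle, existence, uniqueness}

\begin{abstract}
We give a short proof of Cao's theorem on the existence and uniqueness of symmetric self-similar resistance forms on Sierpinski gaskets with added rotated triangle. Replacing each added cell by a triangle of resistors reduces the problem to one scalar equation for an explicit jump energy on the standard gasket. The argument treats rational and irrational parameters together, and it gives a formula for the form.
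\end{abstract}
\maketitle

\section{Introduction}
Analysis on fractals grew out of the construction of Brownian motion on the Sierpinski gasket, for which we refer to Barlow and Perkins \cite{BP} and to the books \cite{B,Ki,St}. On a post-critically finite (p.c.f.) self-similar set, a self-similar energy corresponds to a fixed point of a renormalization map on finite networks \cite{Ki}, and Sabot \cite{Sa} found criteria for such a fixed point to exist and be unique. This reduction is unavailable when cells can meet in infinitely many relative positions. The following family, which goes back to Barlow \cite{B}, is a basic example.

Let $\blacktriangle$ be the closed triangle with vertices $p_1=(\frac12,\frac{\sqrt3}{2})$, $p_2=(0,0)$, $p_3=(1,0)$. The maps $F_i(x)=\frac12(x+p_i)$, $i=1,2,3$, generate the standard gasket $\mathcal{SG}$. Fix $\lambda\in(0,\frac12)$, and let $F_4$ be the similarity with
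\begin{equation}\label{F4}
F_4p_i=F_i\big((1-2\lambda)p_{i+1}+2\lambda p_{i+2}\big),\qquad i=1,2,3\pmod 3.
\end{equation}
Thus $F_4\blacktriangle$ is inscribed in the central hole of $\mathcal{SG}$. The attractor $\AG_\lambda$ of $F_1,\dots,F_4$ is the \emph{Sierpinski gasket with added rotated triangle}. It is p.c.f. only for rational $\lambda$. We are concerned with one question.\vspace{0.15cm}

\noindent\textbf{Q}. \emph{Given the weight $s\in(0,1)$ of the added cell, which weights $r$ of the other three cells admit a symmetric self-similar resistance form, and how many such forms are there?}\vspace{0.15cm}

Cao \cite[Theorem 3.6]{C} proved that there is exactly one such $r$, and one form up to a scalar. His proof first settles dyadic $\lambda$ by Sabot's theorem. It then establishes two-sided resistance estimates that are locally uniform in $\lambda$, and reaches general $\lambda$ through a theory of $\Gamma$-convergence on varying spaces. Uniqueness comes from the argument of Barlow, Bass, Kumagai and Teplyaev \cite{BBKT} on differences of Dirichlet forms. We know of no other proof.

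The proof below needs none of these tools. Its starting point is that an added cell is attached to the rest of the fractal at its three vertices only. By symmetry, it acts on $\mathcal{SG}$ as a triangle of equal resistors. This suggests the energy
\[J_r(f)=\sum_{k\geq0}r^{-k}\sum_{w\in\{1,2,3\}^k}\ \sum_{i<j}\big(f(F_wF_4p_i)-f(F_wF_4p_j)\big)^2\]
on $\mathcal{SG}$, in which no unknown form appears. If $\phi(r)$ is its effective conductance on $\{p_1,p_2,p_3\}$, computed with piecewise harmonic functions, then the renormalization problem becomes the equation $\phi(r)=s$. We solve it by the intermediate value theorem. The only facts we import are the harmonic extension rule on $\mathcal{SG}$ and textbook analysis.

The closest precedent for this plan is the work of Cao and Qiu \cite{CQ} on the golden ratio gasket. They also use an infinite iterated function system, trace an infinite network to three points, and find the weight by continuity and monotonicity. Their network is connected, whereas our triangles are pairwise disjoint, so that even the positivity of $\phi$ needs an argument. Other ingredients also have antecedents. Splitting an energy into a gasket part and a part carried by added pieces is the theme of \cite{AFK}. Discrete Besov norms, which serve here to describe the domain, are used for traces in \cite{HK} and for jump energies on $\mathcal{SG}$ in \cite{Y}. Our continuity estimate is a variant of hole filling \cite{W}. The further results of \cite{C}, on the dependence of the form on the parameters and on the case $s\geq1$, are neither used nor reproved.

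Section 2 collects the geometry and states the theorem. Section 3 studies $J_r$ and $\phi$. Section 4 proves existence and uniqueness.

\section{The geometry of $\AG_\lambda$}
We fix $\lambda$ and write $K=\AG_\lambda$, $G=\mathcal{SG}$ and $V_0=\{p_1,p_2,p_3\}$. The space of real functions on $V_0$ is $l(V_0)$, and $\osc(f,A)=\sup_Af-\inf_Af$.

\begin{definition}
(a). Let $W_m=\{1,2,3,4\}^m$ and $S_m=\{1,2,3\}^m$, with unions $W_*$ and $S_*$ over $m\geq0$. For $w=w_1\cdots w_m$, put $|w|=m$ and $F_w=F_{w_1}\circ\cdots\circ F_{w_m}$.

(b). Let $\Lambda=\{w4:w\in S_*\}$. Let $\Lambda^n$ be the set of concatenations of $n$ words of $\Lambda$, with $\Lambda^0=\{\emptyset\}$.

(c). Put $Q(f)=\sum_{i<j}\big(f(p_i)-f(p_j)\big)^2$ and $Q_w(f)=Q(f\circ F_w)$.
\end{definition}

We will often use the inequalities
\[\osc(f,V_0)^2\leq Q(f)\leq2\osc(f,V_0)^2,\qquad Q(f)\leq3\sum_{i=1}^3f(p_i)^2.\]
The following facts are read off from the construction.\vspace{0.1cm}

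\noindent\textbf{(G1)}. $\partial\blacktriangle\subset G$, and $F_4p_i\in F_iG$ for $i=1,2,3$.

\noindent\textbf{(G2)}. For $v=w4\in\Lambda$, the set $F_v(\blacktriangle\setminus V_0)$ lies in the open central hole of $F_w\blacktriangle$, and $F_vV_0\subset G$. So $K\setminus G$ is the disjoint union of the relatively open sets $F_v(K\setminus V_0)$, $v\in\Lambda$.

\noindent\textbf{(G3)}. For distinct $w,w'\in W_m$, the triangles $F_w\blacktriangle$ and $F_{w'}\blacktriangle$ share at most one point, which is on both boundaries. If $w,w'\in S_m$, it is a vertex of both.

\noindent\textbf{(G4)}. The rotations of $\blacktriangle$ commute with $F_4$ and permute $F_1,F_2,F_3$ by conjugation. A nonnegative rotation invariant quadratic form on $l(V_0)$ that vanishes on constants is a multiple of $Q$.\vspace{0.1cm}

Call a function on $K$ or $G$ \emph{confined} if its values lie between its minimum and its maximum on $V_0$.

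\begin{lemma}\label{replace}
Let $f\in C(K)$ and $n\geq1$. For each $v\in\Lambda^n$, let $g_v\in C(K)$ be confined and equal to $f\circ F_v$ on $V_0$. Define $\tilde f=g_v\circ F_v^{-1}$ on $F_vK$, $v\in\Lambda^n$, and $\tilde f=f$ elsewhere. Then $\tilde f\in C(K)$, $\tilde f=f$ on $F_{v'}G$ whenever $v'\in\Lambda^k$ and $k<n$, and
\[\|\tilde f-f\|_\infty\leq\sup_{v\in\Lambda^n}\osc(f,F_vK).\]
\end{lemma}
\begin{proof}
By (G2) and induction, the sets $F_v(K\setminus V_0)$, $v\in\Lambda^n$, are open, pairwise disjoint, and miss all the sets $F_{v'}G$ in the statement. So $\tilde f-f$ is a sum of continuous functions, of which the one indexed by $v$ vanishes off $F_v(K\setminus V_0)$ and is bounded by $\osc(f,F_vK)$. These bounds tend to $0$ as $|v|\to\infty$, so the sum converges uniformly.
\end{proof}

\subsection{Main result}
A \emph{resistance form} \cite{Ki} on $K$ is a nonnegative quadratic form $\mcE$ on a linear space $\mcF$ of functions, containing the constants, such that:
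\begin{itemize}
\item[(RF1)] $\mcE(f)=0$ exactly when $f$ is constant;
\item[(RF2)] $\mcF$ modulo constants is complete under $\mcE^{1/2}$;
\item[(RF3)] every function on a finite subset of $K$ has an extension in $\mcF$;
\item[(RF4)] for all $x,y\in K$, the functional $f\mapsto f(x)-f(y)$ is $\mcE^{1/2}$-bounded;
\item[(RF5)] the truncation $f\mapsto(f\vee0)\wedge1$ preserves $\mcF$ and does not increase $\mcE$.
\end{itemize}
We set $\mcE=+\infty$ off $\mcF$. Two standard consequences will be used. First, $\mcE$ is lower semicontinuous under pointwise convergence, by (RF4) and weak compactness. Second, each $u\in l(V_0)$ has a unique extension of least energy, its \emph{$\mcE$-harmonic extension}, which is confined by (RF5).

\begin{definition}\label{class}
For $r,s\in(0,1)$, put $r_1=r_2=r_3=r$, $r_4=s$ and $r_w=r_{w_1}\cdots r_{w_m}$. Let $\mathscr E(\lambda,s,r)$ be the set of rotation invariant resistance forms $(\mcE,\mcF)$ on $K$ such that $\mcF$ is a dense subspace of $C(K)$ and
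\begin{equation}\label{ss}
\mcE(f)=\sum_{i=1}^4r_i^{-1}\mcE(f\circ F_i),\qquad\forall f\in C(K).
\end{equation}
\end{definition}

\noindent\textbf{Remark.} Identity \eqref{ss} is read in $[0,\infty]$, so a continuous $f$ is in $\mcF$ if and only if all four $f\circ F_i$ are. In \cite[Definition 3.5]{C} the identity is displayed for $f\in\mcF$, under the same standing convention that $\mcE=+\infty$ off $\mcF$. It is used there in the two-sided sense stated here: both the fixed point formulation in \cite[Section 4]{C} and the splitting of traces in \cite[Section 6.2]{C} glue functions given on the cells.

\begin{theorem}\label{main}
Let $\lambda\in(0,\frac12)$ and $s\in(0,1)$. There is exactly one $r\in(0,1)$ for which $\mathscr E(\lambda,s,r)\neq\emptyset$, and it satisfies $r>\frac35$. For this $r$, the set $\mathscr E(\lambda,s,r)$ consists of the positive multiples of a single form, given on its domain by
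\[\mcE(f)=\lim_{n\to\infty}\sum_{v\in\Lambda^n}r_v^{-1}Q_v(f).\]
\end{theorem}

Below, $C$ denotes a constant depending only on $\lambda,r,s$. In Section 3 it does not involve $s$, and it stays bounded while $r$ ranges over a compact subset of $(\frac35,1)$. By Young's inequality we mean $\|\alpha*\beta\|_{\ell^2}\leq\|\alpha\|_{\ell^1}\|\beta\|_{\ell^2}$.

\section{A jump energy on the standard gasket}
All functions in this section belong to $C(G)$, and the sets $F_wG$, $w\in S_m$, are called $m$-cells.

\subsection{Interpolation}
We recall the standard harmonic functions on $G$; see \cite[Chapter 1]{St}. In each cell, their value at the midpoint of a side is $\frac25$ of the sum of the values at its endpoints plus $\frac15$ of the value at the opposite vertex. There is one for each choice of values on $V_0$, and it is confined.

Let $\mcH_m$ be the space of functions that are standard harmonic in each $m$-cell. These spaces increase with $m$, and we put $\mcH_*=\bigcup_m\mcH_m$. Let $P_mf\in\mcH_m$ agree with $f$ at the vertices of all $m$-cells. Then $|f-P_mf|\leq\osc(f,F_wG)$ on each $m$-cell $F_wG$, so $P_mf\to f$ uniformly. Put
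\[b_k(f)=\sum_{w\in S_k}Q_w(f),\qquad e_k(f)=\sum_{w\in S_k}Q_{w4}(f).\]
The second sum makes sense by (G1). The extension rule gives the familiar identity
\begin{equation}\label{pyth}
b_{k+1}(f)=\tfrac35b_k(f)+b_{k+1}(f-P_kf).
\end{equation}
Every $(k+1)$-cell has a vertex at which $f-P_kf$ vanishes. So the last term is zero only if $P_{k+1}f=P_kf$.

\begin{lemma}\label{basic}
(a). There is $c>0$, depending only on $\lambda$, such that $e_k(f)=c\,b_k(f)$ for all $k\geq0$ and $f\in\mcH_k$.

(b). If $k<m$, then $e_k(f)\leq3\sum_{w\in S_m}\max_{F_wG}f^2$.

(c). If $0<r<1$ and $Q_w(f)\leq Ar^{|w|}$ for all $w\in S_*$, then $\osc(f,G)^2\leq4A(1-\sqrt r)^{-2}$.
\end{lemma}
\begin{proof}
(a). It is enough to treat $k=0$. By (G4), $Q_4=cQ$ on $\mcH_0$ for some $c\geq0$. Let $h\in\mcH_0$ have boundary values $(1,0,0)$. The extension rule gives $h\geq\frac25$ on $F_1G$, and $h\leq\frac6{25}$ on $F_{23}G\cup F_{32}G$. By \eqref{F4}, the first set contains $F_4p_1$. The second contains $F_4p_2$ if $\lambda\leq\frac14$, and $F_4p_3$ if $\lambda\geq\frac14$. Hence $Q_4(h)>0$.

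(b). We have $e_k(f)\leq3\sum_{w\in S_k}\sum_if(F_{w4}p_i)^2$. The point $F_{w4}p_i$ lies in an $m$-cell contained in $F_{wi}G$, and different pairs $(w,i)$ give different $m$-cells.

(c). Every $x\in G$ is the limit of points $x_n=F_{w_1\cdots w_n}p_{w_{n+1}}$, $n\geq0$, with all $w_n\in\{1,2,3\}$. Put $x_{-1}=p_1$. Both $x_{n-1}$ and $x_n$ lie in $F_{w_1\cdots w_n}V_0$, so $|f(x)-f(p_1)|\leq\sum_{n\geq0}(Ar^n)^{1/2}$.
\end{proof}

\begin{definition}
For $r\in(\frac35,1)$, put $a_k(f)=r^{-k}e_k(f)$ and
\[J_r(f)=\sum_{k\geq0}a_k(f),\qquad t_m(f)=\sum_{k\geq m}a_k(f),\qquad\omega_m(f)=r^{-m}\sum_{w\in S_m}\osc(f,F_wG)^2.\]
\end{definition}

Directly from the definition,
\begin{equation}\label{tail}
t_m(f)=r^{-m}\sum_{w\in S_m}J_r(f\circ F_w).
\end{equation}
If $f\in\mcH_*$, then $b_k(f)=O((3/5)^k)$ by \eqref{pyth}. Hence $J_r(f)<\infty$ and $\omega_m(f)\to0$.

\begin{lemma}\label{interp}
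Let $\theta=\max\{r,\frac3{5r}\}<1$.

(a). For every $f$ and $m$,
\[a_k(f-P_mf)\leq C\theta^{m-k}\omega_m(f)\ \text{ if }k<m,\qquad a_k(P_mf)\leq C\theta^{k-m}\omega_m(f)\ \text{ if }k\geq m.\]

(b). If $\gamma>0$ and $J_r(f\circ F_w)\geq\gamma Q_w(f)$ for all $w\in S_*$, then $\omega_m(f)\leq C\gamma^{-1}t_m(f)$ for all $m$.
\end{lemma}
\begin{proof}
(a). For $k<m$, Lemma \ref{basic} (b) gives $e_k(f-P_mf)\leq3r^m\omega_m(f)$. For $k\geq m$, we have $e_k(P_mf)=c(\frac35)^{k-m}b_m(f)$, and $b_m(f)\leq2r^m\omega_m(f)$.

(b). For $w,w'\in S_*$, the hypothesis and \eqref{tail} give $\gamma Q_{w'}(f\circ F_w)\leq r^{|w'|}J_r(f\circ F_w)$. By Lemma \ref{basic} (c), $\osc(f,F_wG)^2\leq C\gamma^{-1}J_r(f\circ F_w)$. Now sum over $w\in S_m$.
\end{proof}

\subsection{The effective conductance}
By (G4), there are numbers $\phi(r),\phi_N(r)\geq0$ such that, for all $u\in l(V_0)$,
\begin{align*}
\phi(r)Q(u)&=\inf\{J_r(f):f\in\mcH_*,\ f|_{V_0}=u\},\\
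\phi_N(r)Q(u)&=\inf\{J_r(f):f\in\mcH_N,\ f|_{V_0}=u\}.
\end{align*}
Clearly $\phi_N\downarrow\phi$, and $\phi$ is nonincreasing in $r$.

\begin{proposition}\label{phi}
For every $s>0$, the equation $\phi(r)=s$ has exactly one solution in $(\frac35,1)$.
\end{proposition}
\begin{proof}
The assertion follows from four properties of $\phi$.\vspace{0.1cm}

\noindent\textit{Step 1: $\phi$ is continuous.} On the finite-dimensional space $\mcH_N$,
\[J_r=\sum_{k<N}r^{-k}e_k+c\,r^{-N}\big(1-\tfrac3{5r}\big)^{-1}b_N.\]
This form is positive definite modulo constants and depends smoothly on $r$. So $\phi_N>0$, and the minimizer $f\in\mcH_N$ with boundary values $(1,0,0)$ depends smoothly on $r$. Write $a_k,t_m,\omega_m$ for the values of these quantities at $f$. Since $f$ is a minimizer,
\begin{equation}\label{deriv}
2\phi_N(r)=\sum_{k\geq0}a_k,\qquad-2r\phi_N'(r)=\sum_{k\geq0}ka_k=\sum_{m\geq1}t_m.
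\end{equation}
The function $f-P_mf$ lies in $\mcH_N$ and vanishes on $V_0$, so it is $J_r$-orthogonal to $f$. In terms of the associated bilinear forms, this says
\[t_m=\sum_{k\geq m}a_k(f,P_mf)-\sum_{k<m}a_k(f,f-P_mf).\]
By the Cauchy--Schwarz inequality and Lemma \ref{interp} (a),
\[t_m\leq C\omega_m^{1/2}\sum_{k\geq0}\theta^{|k-m|/2}a_k^{1/2}.\]
Every $f\circ F_w$, $w\in S_*$, lies in $\mcH_N$. So Lemma \ref{interp} (b) gives $\omega_m\leq Ct_m/\phi_N(r)$, and therefore
\[t_m^{1/2}\leq C\phi_N(r)^{-1/2}\sum_{k\geq0}\theta^{|k-m|/2}a_k^{1/2}.\]
Young's inequality yields $\sum_mt_m\leq C\phi_N(r)^{-1}\sum_ka_k=2C$. By \eqref{deriv}, $\phi_N'$ is locally bounded uniformly in $N$. Hence $\phi$ is locally Lipschitz.\vspace{0.1cm}

\noindent\textit{Step 2: $\phi(r)\to\infty$ as $r\downarrow\frac35$.} Let $f\in\mcH_*$ and $B=\sum_kr^{-k}b_k(f)<\infty$. Put $g_j=P_{j+1}f-P_jf$ and $d_j=b_{j+1}(g_j)$. By \eqref{pyth}, $d_j=b_{j+1}(f)-\frac35b_j(f)\geq0$, so
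\begin{equation}\label{Bd}
\sum_{j\geq0}r^{-j}d_j\leq(r-\tfrac35)B,\qquad B\geq\frac{r}{r-\frac35}\,Q(f).
\end{equation}
On each $(j+1)$-cell $F_wG$, the function $g_j$ is standard harmonic and vanishes at a vertex, so $g_j^2\leq Q_w(g_j)$ there. Lemma \ref{basic} (b) then gives $e_k(g_j)\leq3d_j$ for $j\geq k$. Since $P_kf=f-\sum_{j\geq k}g_j$, a finite sum,
\[\big(c\,b_k(f)\big)^{1/2}=e_k(P_kf)^{1/2}\leq e_k(f)^{1/2}+\sum_{j\geq k}(3d_j)^{1/2}.\]
Multiply by $r^{-k/2}$ and take $\ell^2$ norms in $k$. Young's inequality and \eqref{Bd} give
\[(cB)^{1/2}\leq J_r(f)^{1/2}+\frac{\sqrt3}{1-\sqrt r}\,(r-\tfrac35)^{1/2}B^{1/2}.\]
For $r$ close to $\frac35$, independently of $f$, we obtain $J_r(f)\geq cB/4$. By \eqref{Bd}, $\phi(r)\geq\frac c4\,r/(r-\frac35)$.\vspace{0.1cm}

\noindent\textit{Step 3: $\phi(r)\to0$ as $r\uparrow1$.} Let $f_m\in\mcH_m$ equal $1$ at $p_1$ and $0$ at all other vertices of $m$-cells. It is supported in $F_1^m\blacktriangle$, which misses the closed central hole of $F_w\blacktriangle$ for all $w\in S_k$, $k\leq m-2$. So $e_k(f_m)=0$ for these $k$. By Lemma \ref{basic}, $e_{m-1}(f_m)\leq3$, and $e_k(f_m)=2c(\frac35)^{k-m}$ for $k\geq m$. The average $f=\frac1M\sum_{m=1}^Mf_m$ has boundary values $(1,0,0)$. With constants $C',C''$ depending only on $\lambda$, the triangle inequality and Young's inequality give
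\[e_k(f)^{1/2}\leq\frac{C'}M\sum_{m=1}^M(\tfrac35)^{|k-m|/2},\qquad\sum_{k\geq0}e_k(f)\leq\frac{C''}M.\]
Thus $\limsup_{r\uparrow1}2\phi(r)\leq\lim_{r\uparrow1}J_r(f)\leq C''/M$ for every $M$.\vspace{0.1cm}

\noindent\textit{Step 4: $\phi$ is strictly decreasing where it is positive.} Let $r<r'$ and $f\in\mcH_*$. By \eqref{tail} and \eqref{pyth},
\[J_r(f)-J_{r'}(f)\geq\Big(\frac1r-\frac1{r'}\Big)\sum_{i=1}^3J_r(f\circ F_i)\geq\frac35\Big(\frac1r-\frac1{r'}\Big)\phi(r)Q(f).\]
Taking the infimum with fixed boundary values gives $\phi(r')<\phi(r)$ if $\phi(r)>0$.
\end{proof}

\subsection{The domain}
Define
\[\mcB_r=\big\{f\in C(G):J_r(f)<\infty,\ \sup_m\omega_m(f)<\infty\big\}.\]
This linear space contains $\mcH_*$ and is preserved by rotations and truncations. Moreover, $f\in C(G)$ lies in $\mcB_r$ if and only if $f\circ F_1$, $f\circ F_2$ and $f\circ F_3$ do.

\begin{lemma}\label{domain}
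(a). $J_r(f)\geq\phi(r)Q(f)$ for all $f\in\mcB_r$.

\noindent Suppose in addition that $\phi(r)>0$.

(b). Every $f\in\mcB_r$ satisfies $\omega_m(f)\leq Ct_m(f)/\phi(r)$. In particular, $\omega_m(f)\to0$ and $\osc(f,G)^2\leq CJ_r(f)/\phi(r)$.

(c). If $f_n\in\mcB_r$, $\sup_nJ_r(f_n)<\infty$ and $f_n\to f$ uniformly, then $f\in\mcB_r$ and $J_r(f)\leq\liminf_nJ_r(f_n)$.

(d). Every $u\in l(V_0)$ has a confined extension $f\in\mcB_r$ with $J_r(f)=\phi(r)Q(u)$.
\end{lemma}
\begin{proof}
(a). Write $J_r(f)=\|\nabla f\|_{\ell^2}^2$, where $\nabla f$ is the family of numbers
\[r^{-|w|/2}\big(f(F_{w4}p_i)-f(F_{w4}p_j)\big),\qquad w\in S_*,\ i<j.\]
By Lemma \ref{interp} (a), $J_r(P_mf)\leq2J_r(f)+C\omega_m(f)$. So $\nabla P_mf$ is bounded in $\ell^2$. It converges to $\nabla f$ in each coordinate, hence weakly. By Mazur's lemma, there are convex combinations $g_n$ of the $P_mf$ with $J_r(g_n)\to J_r(f)$. Each $g_n$ lies in $\mcH_*$ and equals $f$ on $V_0$, so $J_r(g_n)\geq\phi(r)Q(f)$.

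(b) follows from (a) and Lemma \ref{interp} (b).

(c). Use Fatou's lemma for $J_r$, and note that $\omega_m(f)=\lim_n\omega_m(f_n)$ is bounded in $m$ by (b).

(d). A minimizing sequence in $\mcH_*$ is Cauchy for $J_r^{1/2}$ by the parallelogram law, so it converges uniformly by (b). Truncate its limit at $\min u$ and $\max u$, and apply (c) and (a).
\end{proof}

\section{Existence and uniqueness}
We now prove Theorem \ref{main}. For a function on $K$, the symbols $J_r$, $\omega_m$, $e_k$, $b_k$ and membership in $\mcB_r$ refer to its restriction to $G$.

\subsection{Proof of the existence}
Let $r\in(\frac35,1)$ be the solution of $\phi(r)=s$. For $f\in C(K)$, put $\mcE_n(f)=\sum_{v\in\Lambda^n}r_v^{-1}Q_v(f)$. Then $\mcE_1=s^{-1}J_r$, and more generally
\begin{equation}\label{rec}
\mcE_{n+1}(f)=\sum_{v\in\Lambda^n}r_v^{-1}s^{-1}J_r(f\circ F_v).
\end{equation}
Define
\[\mcF^*=\big\{f\in C(K):f\circ F_w\in\mcB_r\text{ for all }w\in W_*,\ \sup_n\mcE_n(f)<\infty\big\}.\]
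If $f$ satisfies the first condition, then $\mcE_n(f)$ increases with $n$, by \eqref{rec} and Lemma \ref{domain} (a). So $\mcE^*=\lim_n\mcE_n$ is a quadratic form on $\mcF^*$. It is plainly rotation invariant and satisfies (RF5). We check the remaining properties.\vspace{0.1cm}

\noindent\textit{Step 1: self-similarity.} Sorting the words of $\Lambda^n$ by their first letter gives
\[\mcE_n(f)=r^{-1}\sum_{i=1}^3\mcE_n(f\circ F_i)+s^{-1}\mcE_{n-1}(f\circ F_4),\qquad n\geq1.\]
Also, the first condition in the definition of $\mcF^*$ holds for $f\in C(K)$ if and only if it holds for all four $f\circ F_i$. Letting $n\to\infty$ proves \eqref{ss}.\vspace{0.1cm}

\noindent\textit{Step 2: (RF1), (RF2) and (RF4).} For $f\in\mcF^*$ and $w\in W_*$, Step 1 gives
\begin{equation}\label{cell}
s^{-1}J_r(f\circ F_w)\leq\mcE^*(f\circ F_w)\leq r_w\mcE^*(f).
\end{equation}
Hence $\osc(f,F_wG)^2\leq Cr_w\mcE^*(f)$ by Lemma \ref{domain} (b). Every point of $K$ is the limit of points $x_n=F_{w_1\cdots w_n}p_1$, and $x_n,x_{n+1}\in F_{w_1\cdots w_n}G$ by (G1). Since $r,s<1$, summing a geometric series gives
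\begin{equation}\label{oscK}
\osc(f,K)^2\leq C\mcE^*(f).
\end{equation}
This proves (RF1) and (RF4). By \eqref{cell}, Lemma \ref{domain} (c) and Fatou's lemma, $\mcE^*$ is lower semicontinuous under uniform convergence. A Cauchy sequence $f_j$ with $f_j(p_1)=0$ has a uniform limit $f$ by \eqref{oscK}, and $\mcE^*(f_j-f)\leq\liminf_l\mcE^*(f_j-f_l)\to0$ as $j\to\infty$. This proves (RF2).\vspace{0.1cm}

\noindent\textit{Step 3: every $g\in\mcB_r$ extends to an element of $\mcF^*$.} By Lemma \ref{domain} (d) and Tietze's theorem, each $u\in l(V_0)$ has a confined extension $Hu\in C(K)$ with $Hu\in\mcB_r$ and $J_r(Hu)=sQ(u)$. Let $f_1\in C(K)$ be any extension of $g$. Obtain $f_{n+1}$ from $f_n$ by Lemma \ref{replace}, with $g_v=H(f_n\circ F_v|_{V_0})$ for $v\in\Lambda^n$. By \eqref{rec}, $\mcE_{n+1}(f_{n+1})=\mcE_n(f_n)$, so all these numbers equal $A=s^{-1}J_r(g)$. For $v\in\Lambda^n$ and $n\geq1$,
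\[\osc(f_{n+1},F_vK)^2\leq Q_v(f_n)\leq r_vA\leq s^nA.\]
Lemma \ref{replace} now gives $\|f_{n+2}-f_{n+1}\|_\infty^2\leq s^nA$, so $f_n$ converges uniformly to some $f\in C(K)$. By the same lemma, $f=f_{n+1}$ on $F_vG$ for all $v\in\Lambda^n$, $n\geq0$. Thus $f|_G=g$, $f\circ F_v\in\mcB_r$ for all these $v$, and $\mcE_n(f)=A$ for $n\geq1$. Every word in $W_*$ is such a $v$ followed by a word in $S_*$, so $f\in\mcF^*$.\vspace{0.1cm}

\noindent\textit{Step 4: density and (RF3).} Let $f\in C(K)$ and $w\in W_m$. By (G1) and (G3), $F_wK$ meets the other cells $F_{w'}K$, $w'\in W_m$, in a set $F_wA_w$ with $A_w\subset G$ finite. Since $\mcH_*$ is a dense subspace of $C(G)$, it contains a function equal to $f\circ F_w$ on $A_w$. Extend this function by Step 3, and truncate it at the minimum and maximum of $f$ on $F_wK$, obtaining $g_w\in\mcF^*$. The functions $g_w\circ F_w^{-1}$ fit together into a continuous function. It lies in $\mcF^*$ by Step 1, and it is within $\max_{w\in W_m}\osc(f,F_wK)$ of $f$. So $\mcF^*$ is dense in $C(K)$, which implies (RF3).\vspace{0.1cm}

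We have shown that $(\mcE^*,\mcF^*)\in\mathscr E(\lambda,s,r)$.\qed

\subsection{Proof of the uniqueness}
Let $r\in(0,1)$ be arbitrary, and let $(\mcE,\mcF)\in\mathscr E(\lambda,s,r)$. Write $h[f]$ for the $\mcE$-harmonic extension of $f|_{V_0}$. By (G4) we can rescale $\mcE$ so that $\mcE(h[f])=Q(f)$; in particular $\mcE\geq Q$. Iterating \eqref{ss} gives, for all $f\in C(K)$ and $m\geq1$,
\begin{equation}\label{split}
\mcE(f)=\sum_{v\in\Lambda,\,|v|\leq m}r_v^{-1}\mcE(f\circ F_v)+r^{-m}\sum_{w\in S_m}\mcE(f\circ F_w).
\end{equation}

\noindent\textit{Step 1: $r>\frac35$, and every $f\in\mcF$ satisfies $f\in\mcB_r$ and $J_r(f)\leq s\mcE(f)$.} Let $h$ be nonconstant and $\mcE$-harmonic. If $r\leq\frac35$, then \eqref{split} and \eqref{pyth} give, for all $m\geq1$,
\[Q(h)\geq s^{-1}e_0(h)+(\tfrac53)^mb_m(h)\geq s^{-1}e_0(h)+Q(h).\]
So $e_0(h)=0$, and the last term of \eqref{pyth} vanishes for every $k$, which forces $h|_G\in\mcH_0$. This contradicts Lemma \ref{basic} (a). Hence $r>\frac35$.

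For $f\in\mcF$, \eqref{split} gives $J_r(f)\leq s\mcE(f)$ and $Q_w(f)\leq r^{|w|}\mcE(f)$, $w\in S_*$. By Lemma \ref{basic} (c), $\osc(f,G)^2\leq C\mcE(f)$. Applying this to each $f\circ F_w$, $w\in S_m$, and using \eqref{split} again, we get $\omega_m(f)\leq C\mcE(f)$.\vspace{0.1cm}

\noindent\textit{Step 2: if $f\in C(K)$ and $\omega_m(f)\to0$, then}
\begin{equation}\label{glue}
\mcE(f)\leq\sum_{v\in\Lambda}r_v^{-1}\mcE(f\circ F_v).
\end{equation}
Let $A$ be the right side, which we may assume finite. Define $f_m$ first on the cells $F_wK$, $w\in S_m$, and then on the cells $F_vK$, $v\in\Lambda$, $|v|\leq m$, by
\[f_m\circ F_w=h[f\circ F_w],\qquad f_m\circ F_v=f\circ F_v+h[(f_m-f)\circ F_v].\]
The first formula defines $f_m$ on $G$, so it supplies the boundary values needed in the second. By (G2) and (G3), $f_m\in C(K)$. Harmonic extensions are confined, so $f_m\to f$ uniformly, and $|f_m-f|\leq\osc(f,F_wG)$ on $F_wG$ for $w\in S_m$. By Lemma \ref{basic} (b),
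\[\sum_{v\in\Lambda,\,|v|\leq m}r_v^{-1}Q_v(f_m-f)=s^{-1}\sum_{k<m}r^{-k}e_k(f_m-f)\leq C\omega_m(f).\]
Now \eqref{split} and the triangle inequality give
\[\mcE(f_m)\leq\big(A^{1/2}+C\omega_m(f)^{1/2}\big)^2+2\omega_m(f).\]
Lower semicontinuity proves \eqref{glue}.\vspace{0.1cm}

\noindent\textit{Step 3: $\phi(r)=s$.} Let $h$ be nonconstant and $\mcE$-harmonic. By Step 1 and Lemma \ref{domain} (a),
\[\phi(r)Q(h)\leq J_r(h)\leq s\mcE(h)=sQ(h),\]
so $\phi(r)\leq s$. Conversely, let $g\in\mcH_*$. By Tietze's theorem and Lemma \ref{replace}, $g$ has an extension $f\in C(K)$ such that $f\circ F_v$ is $\mcE$-harmonic for all $v\in\Lambda$. Then \eqref{glue} gives $Q(g)\leq\mcE(f)\leq s^{-1}J_r(g)$, so $\phi(r)\geq s$. By Proposition \ref{phi}, $r$ is the number chosen in Section 4.1.\vspace{0.1cm}

\noindent\textit{Step 4: $(\mcE,\mcF)=(\mcE^*,\mcF^*)$.} Let $f\in\mcF$. By Step 1, $f\circ F_w\in\mcB_r$ for all $w\in W_*$. By \eqref{split}, $\mcE(f)\geq\sum_{v\in\Lambda}r_v^{-1}\mcE(f\circ F_v)$. Iterating this and using $\mcE\geq Q$ gives $\mcE(f)\geq\mcE_n(f)$ for all $n$. So $f\in\mcF^*$ and $\mcE^*(f)\leq\mcE(f)$.

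Conversely, let $f\in\mcF^*$. Obtain $f_n$ from $f$ by Lemma \ref{replace}, with $g_v=h[f\circ F_v]$ for $v\in\Lambda^n$. For $v\in\Lambda^k$ and $k<n$, the function $f_n\circ F_v$ agrees with $f\circ F_v$ on $G$. So $\omega_m(f_n\circ F_v)\to0$ as $m\to\infty$, by Lemma \ref{domain} (b). We may therefore apply \eqref{glue} $n$ times, and get
\[\mcE(f_n)\leq\sum_{v\in\Lambda^n}r_v^{-1}\mcE(f_n\circ F_v)=\mcE_n(f)\leq\mcE^*(f).\]
Since $f_n\to f$ uniformly, $f\in\mcF$ and $\mcE(f)\leq\mcE^*(f)$. This completes the proof of Theorem \ref{main}.\qed

\begin{thebibliography}{99}
\bibitem{AFK} P. Alonso Ruiz, U. Freiberg and J. Kigami, \emph{Completely symmetric resistance forms on the stretched Sierpi\'nski gasket}, J. Fractal Geom. \textbf{5} (2018), 227--277.

\bibitem{B} M.T. Barlow, \emph{Diffusions on fractals}, Lectures on probability theory and statistics (Saint-Flour, 1995), Lecture Notes in Math. 1690, Springer, 1998, 1--121.

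\bibitem{BBKT} M.T. Barlow, R.F. Bass, T. Kumagai and A. Teplyaev, \emph{Uniqueness of Brownian motion on Sierpi\'nski carpets}, J. Eur. Math. Soc. \textbf{12} (2010), 655--701.

\bibitem{BP} M.T. Barlow and E.A. Perkins, \emph{Brownian motion on the Sierpinski gasket}, Probab. Theory Related Fields \textbf{79} (1988), 543--623.

\bibitem{C} S. Cao, \emph{Convergence of energy forms on Sierpinski gaskets with added rotated triangle}, arXiv:2011.11149.

\bibitem{CQ} S. Cao and H. Qiu, \emph{Brownian motion on the golden ratio Sierpinski gasket}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{154} (2024), 699--726.

\bibitem{HK} M. Hino and T. Kumagai, \emph{A trace theorem for Dirichlet forms on fractals}, J. Funct. Anal. \textbf{238} (2006), 578--611.

\bibitem{Ki} J. Kigami, \emph{Analysis on fractals}, Cambridge Tracts in Math. 143, Cambridge University Press, 2001.

\bibitem{Sa} C. Sabot, \emph{Existence and uniqueness of diffusions on finitely ramified self-similar fractals}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 605--673.

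\bibitem{St} R.S. Strichartz, \emph{Differential equations on fractals: a tutorial}, Princeton University Press, 2006.

\bibitem{W} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\bibitem{Y} M. Yang, \emph{Equivalent semi-norms of non-local Dirichlet forms on the Sierpi\'nski gasket and applications}, arXiv:1612.05015.
\end{thebibliography}
\end{document}
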